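# The Cameron–Erdős problem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we give an asymptotic formula for the number of sum-free subsets of $\{1,\dots,n\}^d$. This proves a conjecture of Elsholtz and Rackham, open for all $d\ge3$, in a much stronger form. We also determine the largest sum-free subsets exactly for all large $n$. Both results are new even for $d=2$.

## 1. Introduction

A set is *sum-free* if it contains no solution of $x+y=z$. Let $\mathrm{SF}(n,d)$ be the number of sum-free subsets of $[n]^d=\{1,\dots,n\}^d$. Write $\ell(x)$ for the sum of the coordinates of $x$, and put
$$\nu_d=\max_t\ \mathrm{vol}\{x\in[0,1]^d:t\le \ell(x)<2t\}.$$

### Previous results

Green [G1] and Sapozhenko [S] proved the Cameron–Erdős conjecture that $\mathrm{SF}(n,1)=O(2^{n/2})$.

Cameron [C] constructed a sum-free subset of $[n]^2$ of size $\lfloor 3n(n+1)/5\rfloor$, and Elsholtz and Rackham [ER] proved it optimal up to $O(n)$. Liu, Wang, Wilkes and Yang [LWWY] showed that every nearly optimal set lies within $o(n)$ of Cameron's stripe. After work of Lepsveridze and Sun [LS] for $d=3,4$, Keevash and Lim [KL] proved that the maximum size is $\nu_dn^d+O(n^{d-1})$ for every $d$.

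Elsholtz and Rackham [ER, Conjecture 2] conjectured that
$$\mathrm{SF}(n,d)=2^{\nu_dn^d+O(n^{d-1})}.$$
Ghosal [Gh] proved this for $d=2$. For $d\ge3$ the best known estimate is $2^{\nu_dn^d+o(n^d)}$, from [Gh] and [KL].

### New results

If $x+y=z$ in $[n]^d$, then $x,y\in X=[n-1]^d$ and $z\in Z=\{2,\dots,n\}^d$. So for any linear form $\lambda$ and any $\mu>0$, the set
$$T(\lambda,\mu)=[n]^d\setminus\big(\{x\in X:\lambda(x)<\mu\}\cup\{z\in Z:\lambda(z)\ge2\mu\}\big)$$
is sum-free. Put $T_m=T(\ell,m)$ for integers $1\le m\le dn$, and $M=\max_m|T_m|$. Then $M=\nu_dn^d+O(n^{d-1})$.

**Theorem 1.** Fix $d\ge2$. There is $c>0$ such that, for large $n$, all but at most $2^{M-cn}$ sum-free subsets of $[n]^d$ are contained in some $T_m$. Moreover,
$$\mathrm{SF}(n,d)=\big(1+O(2^{-cn})\big)\sum_m2^{|T_m|}=\Theta(2^M).$$
In particular, the Elsholtz–Rackham conjecture holds in every dimension. For $d=2$,
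$$\mathrm{SF}(n,2)\sim 2^{3n(n+1)/5}\sum_{m\in\mathbb Z}2^{(1-(10m-8n-9)^2)/40}.$$

The last sum depends only on $n \bmod 5$ and lies between $1.36$ and $1.38$.

**Theorem 2.** Fix $d\ge2$. For large $n$, the largest sum-free subsets of $[n]^d$ are exactly the sets $T_m$ of size $M$. For $d=2$ their size is $\lfloor3n(n+1)/5\rfloor$.

Both theorems rest on a stability theorem with no additive error. Fix a sufficiently small $\gamma=\gamma(d)>0$. A *template* is a pair $(\lambda,\mu)$ of one of two kinds.

* *Flat:* $(\ell,m-\frac13)$, with $m\in\mathbb Z$ and $|m-un|\le\gamma n$. Its set is $T_m$.
* *Tilted:* the coefficients of $\lambda$ lie in $n^{-1}\mathbb Z\cap[1-\gamma,1+\gamma]$, and $\mu$ is an integer with $|\mu-un|\le\gamma n$.

Here $u$ is the maximiser in the definition of $\nu_d$.

**Theorem 3.** There are $K,\varepsilon_0>0$ such that, for large $n$, every sum-free $S\subseteq[n]^d$ with $|S|\ge M-\varepsilon_0n^d$ satisfies one of the following.

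(a) $|S\triangle T_m|\le K(|T_m|-|S|)$ for some flat template.

(b) $M-|S|\ge n^{d-1}/K$, and $|S\triangle T(\lambda,\mu)|\le K(M-|S|)$ for some tilted template.

Theorem 2 follows at once, apart from the value of $M$ for $d=2$, which is computed in Section 5. The proofs use compactness and give no explicit threshold for $n$.

### Method and quoted results

The guiding idea is the pairing argument of [LWWY], which builds on [ER]. A single point outside the extremal stripe matches many points of the stripe into forbidden pairs, so approximate structure forces containment. We use pairing along lines to obtain structure, and then at all dyadic scales at once to obtain exact containment.

The reduction to lines and couplings comes from [LS], and the partner layers of Section 2 are adapted from [KL]. Combining containers with a saving of $3/4$ per forbidden pair appears in [GR] and [Gh]. The main new ingredients are Proposition 7 and Lemmas 8 and 9.

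We quote three results.

**(Q1)** [KL, Theorem 1.5]. Let $r\ge1$, and let $b_1,b_2,b_3$ be nonnegative integers with sum $rk$. The uniform distributions on the three sets $\{x\in\{0,\dots,k\}^r:\ell(x)=b_j\}$ have a coupling with $x^1+x^2+x^3=k\mathbf 1$.

**(Q2)** [GR, Proposition 2.1] together with [G2, Theorem 1.5]. Given $\varepsilon>0$, every sufficiently large finite abelian group $G$ has a family of at most $2^{\varepsilon|G|}$ subsets with two properties. Every sum-free set lies in a member, and every member becomes sum-free after deleting at most $\varepsilon|G|$ elements.

**(Q3)** [LWWY, Theorem 1.2]. For small $\varepsilon_0$ and large $n$, every sum-free subset of $[n]^2$ of size at least $(0.6-\varepsilon_0)n^2$ lies in $\{0.7n\le\ell\le1.7n\}$.

Throughout, $d$ is fixed and $n$ is large. The positive constants $c,C$, and those implicit in $O$, $\gtrsim$ and $\asymp$, depend only on $d$. We write $a^\pm=\max(\pm a,0)$.

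## 2. Slices and layers

Let $f$ and $g$ be the densities of sums of $d$ and $d-1$ independent uniform variables on $[0,1]$. They are symmetric and log-concave. The derivative of $\int_x^{2x}f$ is $2f(2x)-f(x)$. It changes sign exactly once, at $u\in(d/3,d/2)$. Put
$$v=d-2u,\qquad (u_1,u_2,u_3)=(u,u,v).$$
Then $v<u$ and $f(u)=2f(v)$. For $d=2$ we have $u=4/5$.

The next lemma is a variant of [KL, Lemma 3.1] that needs no computer calculation.

**Lemma 4.** If $d\ge3$, then $u<3d/8$ and $g(u-1)<g(u)/4$.

*Proof.* For $d=3$ we have $u=(15-\sqrt{15})/10$ and $g(u-1)/g(u)=(u-1)/(2-u)$, so both claims hold.

Let $d\ge4$. We first show that $r(x)=g(x-1)/g(x)<1/4$ for $0<x\le0.37d$. Suppose this fails at $x$. On $[0,1]$, the function $\varphi(t)=g(x-t)/g(x-0.37)$ is log-concave and nonincreasing, and $\varphi(0)\le4\varphi(1)$. It is proportional to the density of one of $d$ uniform variables conditioned to have sum $x$. That density has mean $x/d$, so
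$$\int_0^1(t-0.37)\varphi(t)\,dt\le0.$$

Write $\varphi(1)=e^{-0.63\beta}$. Log-concavity gives
$$(t-0.37)\varphi(t)\ge(t-0.37)e^{-\beta(t-0.37)}\qquad(0\le t\le1).$$
If $\beta\le1.6$, the density proportional to $e^{-\beta t}$ has mean at least $1/1.6-1/(e^{1.6}-1)>0.37$, a contradiction. If $\beta>1.6$, then $0.63\beta>1$, and the integral is at least
$$\varphi(1)\Big(0.63^2\int_0^1se^{1-s}\,ds-2\cdot0.37^2\Big)>0,$$
again a contradiction.

It remains to show $u<0.37d$, that is, $f(0.37d)>2f(0.26d)$. We use the standard identities
$$f'(x)=g(x)-g(x-1),\qquad (d-1)f(x)=xg(x)+(d-x)g(x-1).$$
For $x\le0.37d$ they give
$$\frac{f'(x)}{f(x)}=\frac{(d-1)(1-r(x))}{x+(d-x)r(x)}\ge1.42\,\frac{d-1}{d}.$$
Integration settles $d\ge6$. For $d=4,5$, the function $f$ is proportional to $x^{d-1}-d(x-1)^{d-1}$ on $[1,2]$, and the ratios exceed $2.4$ and $3.2$ respectively. ∎

Thus $u\le2d/5$ for all $d\ge2$. For $i\ne j$ put
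$$\theta_{ij}=\frac{u_j}{d-u_i}.$$
Then $\theta_{ij}\in[\frac13,\frac23]$, $\theta_{ij}\le\frac56u_j$, and $\sum_{j\ne i}\theta_{ij}=1$.

Set $k=n-2$ and $I=\{0,\dots,k\}$. Define bijections from $I^d$ to $X$, $X$ and $Z$ by
$$\iota_1x=\iota_2x=x+\mathbf 1,\qquad \iota_3x=n\mathbf 1-x.$$
Then $\iota_1x^1+\iota_2x^2=\iota_3x^3$ exactly when $x^1+x^2+x^3=k\mathbf 1$.

Until the end of Section 4, $m$ is an integer with $|m-un|\le n^{2/3}$. Put $a_1=a_2=m-d$ and $a_3=dn-2m$, so that $a_1+a_2+a_3=dk$. Define *slices* and *layers* by
$$P_j=\{x\in I^d:\ell(x)=a_j\},\qquad H_j(s)=\{\xi\in I^{d-1}:\ell(\xi)=a_j-s\}.$$
We call $s\in\mathbb Z$ the *height* of the layer and $|H_j(s)|/|P_j|$ its *weight*. Forgetting the last coordinate identifies $P_j$ with $\bigcup_{0\le s\le k}H_j(s)$.

Lattice point counting gives $|P_j|=k^{d-1}f(a_j/k)+O(k^{d-2})$. For $d\ge3$ the weight of $H_j(s)$ is
$$\frac1k\left(\frac{g(u_j-s/k)}{f(u_j)}+o(1)\right),$$
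uniformly in $s$. For every $d\ge2$, weights are $O(1/k)$, and they are $\gtrsim1/k$ when $0\le s\le0.9u_jk$.

Let $\{i,j,j'\}=\{1,2,3\}$ with $j<j'$. The *partners* of $H_i(k+t)$ are $H_j(-\lfloor t/2\rfloor)$ and $H_{j'}(-\lceil t/2\rceil)$. The three heights sum to $k$. Each layer is a partner of at most four layers.

**Lemma 5.** There are $\rho<1$ and $\eta_0>0$ such that, for $t\ge-\eta_0k$, the weight of $H_i(k+t)$ is at most $\rho/4$ times the weight of either partner.

*Proof.* For $d=2$ the layer is empty if $t\ge-k/10$. For $d\ge3$ it is empty unless $t/k\le u-1+o(1)$. By continuity it suffices to prove, for $0\le\tau\le u-1$, that
$$\frac{g(u_i-1-\tau)}{f(u_i)}\le\frac{g(u-1)}{g(u)}\cdot\frac{g(u_j+\tau/2)}{f(u_j)}.\tag{1}$$
The right side is positive throughout this range. We may assume $u_i>1$.

Since $f(x)=\int_0^1g(x-t)\,dt$, log-concavity shows that $g(x-1)/f(x)$ is nondecreasing and $g(x)/f(x)$ is nonincreasing. This proves (1) at $\tau=0$.

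Now put $y=u_i-1$ and $z=d-1-u_j\ge y$. Monotonicity, log-concavity and symmetry give
$$\frac{g(y-\tau)}{g(y)}\le\frac{g(y-\tau/2)}{g(y)}\le\frac{g(z-\tau/2)}{g(z)}=\frac{g(u_j+\tau/2)}{g(u_j)}.$$
So (1) holds for all $\tau$ in the range. ∎

## 3. A rigidity inequality

For a triple of functions $\phi=(\phi_1,\phi_2,\phi_3)$ write
$$\Delta_\phi(x^1,x^2,x^3)=\phi_1(x^1)+\phi_2(x^2)+\phi_3(x^3).$$
We evaluate this only on triples with the prescribed sum, which is $\mathbf 1$ in the continuous setting and $k\mathbf 1$ in the discrete one. Call $\phi$ *trivial* if $\phi_j(x)=\langle\alpha,x\rangle+\beta_j$ and $\Delta_\phi\equiv0$.

Let $\Pi_j=\{x\in[0,1]^d:\ell(x)=u_j\}$, with the uniform probability measure. Let $\Omega$ be the set of triples in $\Pi_1\times\Pi_2\times\Pi_3$ with sum $\mathbf 1$.

**Lemma 6.** Suppose that $\phi_j\in L^1(\Pi_j)$, that $\Delta_\phi\ge0$ almost everywhere on $\Omega$, and that $\sum_j\mathbb E\phi_j=0$. Then $\phi$ agrees almost everywhere with a trivial triple.

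*Proof.* Let $\mathcal K$ be the set of all such $\phi$. By averaging over small balls, $\Delta_\phi\ge0$ at every triple of interior Lebesgue points. Hence $\Delta_\phi\ge0$ almost everywhere for any measure on $\Omega$ with absolutely continuous marginals.

A *coupling* will mean a measure on $\Omega$ with uniform marginals. One exists, by (Q1) and weak compactness. For every coupling, $\Delta_\phi=0$ almost everywhere.

We also use a standard fact. If $\Delta_\phi=0$ almost everywhere on a convex open set of triples, then the $\phi_j$ agree almost everywhere with a trivial triple on its projections. Indeed, differentiating in the sense of distributions shows that their gradients equal one common constant.

*Resampling two coordinates.* Fix coordinates $p\ne q$ and a triple in $\Omega$, and put $\sigma_j=x_p^j+x_q^j$. Varying only these coordinates moves $x^j$ along a segment of $\Pi_j$. Parametrise it by
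$$t_j=x^j_p-\sigma_j/2\in[-l_j/2,\,l_j/2],\qquad l_j=\min(\sigma_j,2-\sigma_j).$$
We have $\sum_j\sigma_j=2$. If all $\sigma_j<1$, the $l_j$ satisfy the strict triangle inequalities. If $\sigma_i\ge1$, then $l_i$ is the sum of the other two.

So there are $b_j\in\mathbb R^3$ of lengths $l_j/2$ with sum zero. Set $t_j=\langle b_j,\omega\rangle$, with $\omega$ uniform on the unit sphere. This defines a Markov kernel $Q_{pq}$ on $\Omega$. By Archimedes' theorem each $t_j$ is uniform, so $Q_{pq}$ maps couplings to couplings. If all $\sigma_j<1$, then $(t_1,t_2)$ has positive density inside an ellipse centred at $0$.

Let $\phi^{pq}$ be obtained by averaging each $\phi_j$ along these segments. Then $\Delta_{\phi^{pq}}=Q_{pq}\Delta_\phi$, so $\phi^{pq}\in\mathcal K$.

If $d=2$, the segments are the whole slices and $\sigma_j=u_j<1$. The standard fact, applied to the ellipse, finishes the proof. Assume from now on that $d\ge3$.

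*Near the centre.* Let $o=(u_j\mathbf 1/d)_j$, and call $Q_{12}Q_{23}\cdots Q_{d-1,d}$ a sweep. Each step lands arbitrarily near the three midpoints with positive probability. Repeated cyclic averaging of adjacent coordinates converges uniformly to $o$. So enough sweeps produce a coupling that charges any prescribed neighbourhood of $o$.

Near $o$ all $\sigma_j<1$, and step $p$ of a sweep chooses the three $p$-th coordinates with positive two-dimensional density. One further sweep therefore gives a coupling that dominates a measure with positive density on a ball around $o$. Hence every $\phi\in\mathcal K$ is trivial on the projections of this ball.

*Propagation.* Fix $i$. For $x\in\Pi_i$, let $\Gamma(x)\in\Omega$ have $i$-th entry $x$ and other entries $\theta_{ij}(\mathbf 1-x)$. Let $G$ be the largest open subset of the relative interior of $\Pi_i$ on which $\Delta_\phi\circ\Gamma=0$ almost everywhere for every $\phi\in\mathcal K$. It contains the centre of $\Pi_i$.

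Suppose that $x$ is interior, that $x_p+x_q>u_i/d$, and that the midpoint of its $(p,q)$-segment lies in $G$. We claim that $x\in G$.

At $\Gamma(x)$ we have $\sigma_j=\theta_{ij}(2-\sigma_i)<1$ for $j\ne i$. For $i=3$ this holds because $\theta_{ij}=1/2$. Otherwise it holds because $\sigma_i>1/3$ and, by Lemma 4, $\theta_{ij}<3/5$.

The function $\Delta_{\phi^{pq}}\circ\Gamma$ is constant along $(p,q)$-segments and vanishes almost everywhere on $G$. Hence, for almost every segment near that of $x$, we have $\Delta_\phi=0$ almost everywhere for the corresponding measure given by $Q_{pq}$. There are two cases.

* If $\sigma_i<1$, the standard fact makes $\phi$ trivial on the three segments.
* If $\sigma_i\ge1$, then $t_j=-\theta_{ij}t_i$. The measure is then the image under $\Gamma$ of the uniform measure on the segment.

In both cases $\Delta_\phi\circ\Gamma=0$ almost everywhere on the segment. This proves the claim.

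Repeatedly averaging the largest and smallest coordinates takes any interior point into $G$, and each such step satisfies $x_p+x_q>u_i/d$. So $G$ is the whole interior. Thus, for each $i$,
$$\phi_i(x)=-\sum_{j\ne i}\phi_j\big(\theta_{ij}(\mathbf 1-x)\big)\quad\text{almost everywhere.}$$
Subtract a trivial triple so that all $\phi_j$ vanish within some distance $r>0$ of the centres. The maps on the right send centres to centres and have ratio at most $2/3$. So all $\phi_j$ vanish within distance $3r/2$. Iterating gives $\phi=0$. ∎

For functions $\delta_j:P_j\to\mathbb R$, with expectations taken over $P_j$, define
$$\|\delta\|=\sum_j\mathbb E|\delta_j|,\qquad D=\sum_j\mathbb E\delta_j,$$
$$B^-(J)=\sum_j\mathbb E\big[\delta_j^-1_{x_d\ge k-J}\big],\qquad B^+(J)=\sum_j\mathbb E\big[\delta_j^+1_{x_d\le J}\big].$$
For trivial $L$, equivalence of norms after rescaling gives $\max|L_j|\le C\|L\|$.

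**Proposition 7.** Suppose $\Delta_\delta\ge0$ on every triple in $P_1\times P_2\times P_3$ with sum $k\mathbf 1$.

(i) There is a trivial $L$ with $\|\delta-L\|\le CD$.

(ii) For each fixed $\varepsilon>0$ there is an integer $1\le J\le C_\varepsilon$ with
$$B^+(J)\le B^-(J)+(1+\varepsilon)D+C_\varepsilon\|\delta\|/k.$$

*Proof.* By (Q1), $D=\mathbb E\Delta_\delta\ge0$ under a coupling of the slices. Subtracting a trivial triple changes neither $D$ nor the hypothesis.

*Boundary estimates.* Apply (Q1) to three nonempty layers with heights in $I$ summing to $k$. It shows:

$(*)$ The mean of $\delta^-$ on one layer is at most the sum of the means of $\delta^+$ on the other two.

Apply $(*)$ to each $H_i(k+t)$ with $-J\le t\le0$ and its partners. Lemma 5 gives
$$B^-(J)\le\rho B^+(J)\qquad(J\le\eta_0k).\tag{2}$$

Next let $0\le s<k-J'$. There are $\gtrsim J'$ ways to split $k-s$ into two heights $s_j$, $j\ne i$, with $0\le s_j\le0.9u_jk$: take $s_j$ near $\theta_{ij}(k-s)$. Averaging $(*)$ over these splits bounds the mean of $\delta_i^-$ on $H_i(s)$ by $C(k/J')\|\delta\|$.

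Take a coupling of the slices and resample it using (Q1) so that, given all three heights, each point is uniform on its layer. Let $\mathcal E$ be the event that some height is at most $J$. It has probability $O(J/k)$. Take expectations on $\mathcal E$ in the identity $\sum\delta_j^+=\Delta_\delta+\sum\delta_j^-$. This gives
$$B^+(J)\le D+B^-(J')+C(J/J')\|\delta\|\qquad(1\le J\le J'\le k).\tag{3}$$

*Interior estimate.* Suppose all coordinates of $x\in P_i$ are at most $(1-\eta)k$. The points $\theta_{ij}(\mathbf 1-x/k)$ then lie in $[\eta/3,2/3]^d$. Fix $j\ne i$ and a continuous bump function $\chi\ge0$ of radius $c\eta$ about $0$. Average $\Delta_\delta\ge0$ over the triples with $x^i=x$, using weights $\chi\big(x^j/k-\theta_{ij}(\mathbf 1-x/k)\big)$.

This bounds $-\delta_i(x)$ by averages of the other two functions against test functions. For fixed $\eta$, these test functions form a bounded equicontinuous family on $[0,1]^d$. In particular,
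$$\delta_i^-(x)\le C_\eta\|\delta\|.\tag{4}$$

*Proof of (i).* If (i) fails, there is a sequence with $n\to\infty$, $D\to0$ and $\|\delta\|=\min_L\|\delta-L\|=1$. Put $b(\eta)=\limsup B^-(\lfloor\eta k\rfloor)$. By (2) and (3),
$$b(\eta)\le\rho\, b(\eta')+C\eta/\eta'\qquad(0<\eta<\eta'\le\eta_0).$$
Let $\eta\to0$ and then $\eta'\to0$. Since $\rho<1$, we get $b(0+)=0$. The same argument applies to every coordinate in place of $x_d$.

Together with (4), this shows that the $\delta_j^-$ are uniformly integrable. So are the $\delta_j^+$, because $\delta_i^+\le\Delta_\delta+\sum_{j\ne i}\delta_j^-$ under a coupling and $\mathbb E\Delta_\delta\to0$.

Consider the signed measures with mass $\delta_j(x)/|P_j|$ at $x/k$. Along a subsequence they converge weakly, and by uniform integrability the limits have densities $\phi_j\in L^1(\Pi_j)$. We have $\sum\mathbb E\phi_j=0$. Testing against nonnegative continuous functions supported in the interior shows that $\Delta_\phi\ge0$ almost everywhere. By Lemma 6, $\phi$ is trivial.

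Put $\delta'_j(x)=\delta_j(x)-\phi_j(x/k)$. Then $\delta'\to0$ weakly. By equicontinuity in the interior estimate, $(\delta')^-\to0$ uniformly on points with all coordinates at most $(1-\eta)k$. The boundary argument also applies to $\delta'$, so $\|(\delta')^-\|\to0$. Hence $\|\delta'\|=D+2\|(\delta')^-\|\to0$, a contradiction.

*Proof of (ii).* Take $L$ from (i) and an integer $q\ge2$. Work first with $\delta-L$. Some $J\in\{1,q,\dots,q^{q-1}\}$ satisfies
$$B^-(qJ)-B^-(J)\le\|\delta-L\|/q.$$
Then (3) and (i) give $B^+(J)\le B^-(J)+(1+C/q)D$. Restoring $L$ changes each $B^\pm(J)$ by $O(J\|L\|/k)=O(J\|\delta\|/k)$. Take $q$ large in terms of $\varepsilon$. ∎

## 4. Proof of Theorem 3

### Fibres and pairing

The type $j$ *fibre* over $\xi\in I^{d-1}$ is $\iota_j(\{\xi\}\times I)$. Its height is $a_j-\ell(\xi)$. We define sets $A_j\subseteq I^d$ and a collection of *used* fibres.

If $d\ge3$, put $A_j=\iota_j^{-1}(S)$. Use the fibres of height at least $-\lfloor(a_1-k)/2\rfloor$ for $j=1,2$, and of height at least $-\lceil(a_1-k)/2\rceil$ for $j=3$. Used fibres of types 1 and 3 are disjoint. Indeed, their indices satisfy $\ell(\xi)+\ell(\xi')\le(d-1)k$, whereas an intersection requires $\xi+\xi'=(k+1)\mathbf 1$.

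If $d=2$, use all fibres and put
$$A_1=A_2=\iota_1^{-1}(S\cup\{\ell>1.2n\}),\qquad A_3=\iota_3^{-1}(S\cup\{\ell\le1.2n\}).$$
By (Q3), the added points create no solutions.

In either case, no triple in $A_1\times A_2\times A_3$ has sum $k\mathbf 1$. We compare these sets with
$$A_1^*=A_2^*=\{x\in I^d:\ell(x)\ge a_1\},\qquad A_3^*=\{x\in I^d:\ell(x)\ge a_3+1\}.$$
Restricted to used fibres, the sets $\iota_j(A_j\triangle A_j^*)$ for $j=1,3$ are disjoint parts of $S\triangle T_m$. The remaining points of $S\triangle T_m$ all lie in $T_m\setminus S$. Let $R_0$ be their number.

Write $A_j(\xi)=\{s:(\xi,s)\in A_j\}$ and $e_j(\xi)=|I\setminus A_j(\xi)|$. Define $e_j^*$ likewise, and put $\delta_j=e_j-e_j^*$. Then
$$|T_m|-|S|=R_0+\sum_{\rm used}\delta_1+\sum_{\rm used}\delta_3.\tag{5}$$

Suppose $\xi^1+\xi^2+\xi^3=k\mathbf 1$, and put $\Delta=\sum_je_j(\xi^j)-k-1$. We claim that
$$\Delta\ge0,\qquad \big|A_j(\xi^j)\triangle\{e_j(\xi^j),\dots,k\}\big|\le2\Delta.\tag{6}$$
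Let $a=\min A_1(\xi^1)$, with $a=k+1$ if the set is empty. For each $0\le s\le k-a$, either $s\notin A_2(\xi^2)$ or $k-a-s\notin A_3(\xi^3)$. Hence $e_2+e_3\ge k+1-a$, and so $\Delta\ge e_1-a\ge0$. The two sets in (6) have equal size, and at most $e_1-a$ elements of $A_1(\xi^1)$ lie below $e_1$. This proves (6) for $j=1$, and the other cases are symmetric.

We divide the used fibres according to their height $s$.

* *Critical:* $0\le s\le k$. Here $e_j^*=s+1_{j=3}$.
* *Outer:* $s>k$. Here $e_j^*=k+1$, so $\delta_j\le0$.
* *Inner:* $s<0$. Here $e_j^*=0$, so $\delta_j\ge0$.

The critical fibres are indexed by the $P_j$, and on critical triples $\Delta=\Delta_\delta$. So Proposition 7 applies. From now on $D$, $\|\delta\|$ and $B^\pm$ refer to the critical fibres. Averaging (6) over a coupling gives
$$\sum_{\xi\ \rm critical}\big|A_j(\xi)\triangle\{e_j(\xi),\dots,k\}\big|\le Cn^{d-1}D.\tag{7}$$

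### The main inequality

Put $W_{\rm out}=\sum_j|P_j|^{-1}\sum_{\rm outer}|\delta_j|$, define $W_{\rm in}$ likewise, and let
$$R=R_0+n^{d-1}(W_{\rm in}+W_{\rm out}).$$

The partners of a nonempty outer layer are used and have $e^*=0$. By (6), statement $(*)$ therefore holds for these three layers as well. Summing over all $H_i(k+t)$ with $t\ge-J$, as in (2), gives
$$B^-(J)+W_{\rm out}\le\rho\big(B^+(J)+W_{\rm in}\big).$$
Choose $J$ by Proposition 7(ii), with $\rho'=\rho(1+\varepsilon)<1$. Then
$$W_{\rm out}\le\rho'(D+W_{\rm in})+C\|\delta\|/n.$$
Consequently,
$$D+W_{\rm in}-W_{\rm out}\ge c(D+W_{\rm in}+W_{\rm out})-C\|\delta\|/n.$$
Also $\delta_1=\delta_2$ and $|P_1|/|P_3|=2+O((1+|m-un|)/n)$. Substituting in (5) yields
$$|T_m|-|S|\ge c(n^{d-1}D+R)-C(1+|m-un|)\,n^{d-2}\|\delta\|.\tag{8}$$

### Bounding the tilt

Take $m=\lfloor un\rfloor$, and put
$$\Psi=(M-|S|)^+/n^{d-1},\qquad \Phi=D+R/n^{d-1}.$$
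Write the trivial triple from Proposition 7(i) as $L_j(\xi)=\langle\alpha,\xi\rangle+\beta_j$, with $\alpha\in\mathbb R^{d-1}$. Since $\delta_1=\delta_2$, we may average and assume $\beta_1=\beta_2$. Let $h=\max_j\max_{I^{d-1}}|L_j|$, so that $h=O(n)$. Since $\|\delta\|\le CD+3h$, inequality (8) gives
$$\Phi\le C(\Psi+h/n).\tag{9}$$

We claim that
$$h^2\le C(1+n\Phi).\tag{10}$$
Put $\hat e_j(\xi)=a_j-\ell(\xi)+1_{j=3}+L_j(\xi)$. These functions sum to $k+1$ on every triple with sum $k\mathbf 1$. The mean of $|e_j-\hat e_j|$ over critical fibres is $O(D)$.

Let $U_i\subset\mathbb R^{d-1}$ be the ball of radius $ck$ about $a_i\mathbf 1/(d-1)$, with $c$ small. Its lattice points index critical or inner fibres. Each such $\xi$ has $\gtrsim k^{d-1}$ completions to a triple by two critical fibres. To see this, put $x=(\xi,a_i-\ell(\xi))$ and take points near $\theta_{ij}(k\mathbf 1-x)$, whose coordinates are at distance $\gtrsim k$ from both $0$ and $k$.

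Averaging $\Delta\ge0$ over these completions gives $e_i\ge\hat e_i-CD$ on $U_i$. Since also $e_i\ge0$,
$$\sum_{\xi\in U_i\ \rm critical}\hat e_i(\xi)^-+\sum_{\xi\in U_i\ \rm inner}\hat e_i(\xi)^+\le Cn^{d-1}\Phi.\tag{11}$$

Suppose a trivial triple has each $L_j$ vanishing on the hyperplane $\ell(\xi)=a_j$. Then $L_j=\kappa(a_j-\ell(\xi))$ for a common $\kappa$, and $0=\Delta_L=\kappa k$, so the triple is zero. By equivalence of norms after rescaling, our $L$ therefore has $|L_i|\gtrsim h$, for some $i$, at a real point of height zero within half the radius of $U_i$.

The gradient of $L_i$ is $O(h/k)$. So $L_i$ has constant sign and size $\gtrsim h$ on a ball of radius $\gtrsim k$ about this point. If $h$ exceeds a large constant, the same holds for $\hat e_i$ at the points of this ball whose heights satisfy $|s|\le ch$. These include $\gtrsim hk^{d-2}$ critical fibres and $\gtrsim hk^{d-2}$ inner fibres. Whichever the sign, the left side of (11) is $\gtrsim h^2k^{d-2}$. This proves (10).

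Combining (9) and (10),
$$h^2\le C(1+n\Psi),\qquad \Phi\le C(\Psi+1/n).\tag{12}$$
In particular, $h/n$ is as small as we wish if $\varepsilon_0$ is small.

### The two cases

Fix a sufficiently small $\varepsilon_1>0$.

*Case 1: $\Psi\ge\varepsilon_1$.* Put
$$\lambda(x)=\ell(x)-\sum_{p<d}\alpha_px_p,\qquad \mu=a_1+\beta_1+\lambda(\mathbf 1).$$
Then $s\ge\hat e_1(\xi)$ is equivalent to $\lambda(\iota_1(\xi,s))\ge\mu$. Likewise $s\ge\hat e_3(\xi)$ is equivalent to $\lambda(\iota_3(\xi,s))\le2\mu-1$.

The points of $T(\lambda,\mu)\triangle T_m$ have the form $\iota_jx$ with $|\ell(x)-a_j|=O(h+1)$. If the fibre of such a point is not critical, then $x_d$ is within $O(h+1)$ of $0$ or $k$. There are $O((h+1)^2n^{d-2})$ such points. On critical fibres we use (7) and $\|\delta-L\|\le CD$. Altogether,
$$|S\triangle T(\lambda,\mu)|\le C\big(n^{d-1}(\Phi+1)+h^2n^{d-2}\big)\le Cn^{d-1}(\Psi+1).$$
Rounding $(\lambda,\mu)$ to a tilted template changes $O(n^{d-1})$ points. This proves (b).

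*Case 2: $\Psi<\varepsilon_1$.* Now $\Phi=O(\varepsilon_1)$, $h=O(\sqrt{\varepsilon_1n})$ and $\alpha_p=o(1)$. Since $\delta_j$ is integer-valued, the mean distance from $L_j$ to $\mathbb Z$ on $P_j$ is $O(\varepsilon_1)$.

The projection of $P_j$ contains a lattice cube of side $\asymp k$. On an arithmetic progression of length $\asymp k$ and step $\alpha_p=o(1)$, the mean distance to $\mathbb Z$ is $\gtrsim\min(1,k|\alpha_p|)$. Hence $k|\alpha_p|=O(\varepsilon_1)$ for every $p$. It follows that, for some integer $b=O(h+1)$,
$$(L_1,L_2,L_3)=(b,b,-2b)+O(\varepsilon_1)\quad\text{uniformly.}$$

Put $m'=m+b$. This shifts $(a_1,a_2,a_3)$ by $(b,b,-2b)$. The comparison in Case 1, now with no rounding, gives
$$|S\triangle T_{m'}|=O(\varepsilon_1n^{d-1}).$$

Redefine $\delta$, $D$ and $R$ using $m'$, which satisfies $|m'-un|=O(\sqrt n)$. Then $\|\delta\|=O(\varepsilon_1)$. By integrality, each $\delta_j$ vanishes outside an $O(\varepsilon_1)$ proportion of $P_j$. Any trivial $L$ has at least half its norm on the set where $\delta$ vanishes. So $\|L\|\le2\|\delta-L\|$, and Proposition 7(i) gives $\|\delta\|\le CD$.

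The error term in (8) is now absorbed by the main term. Using (7), we conclude that
$$|T_{m'}|-|S|\gtrsim n^{d-1}D+R\gtrsim|S\triangle T_{m'}|.$$
This proves (a). ∎

## 5. Counting

Fix a template $(\lambda,\mu)$ with set $T$. On $I^d$ define
$$\psi_1(x)=\psi_2(x)=\lambda(\iota_1x)-\mu,\qquad \psi_3(x)=2\mu-\lambda(\iota_3x).$$
Then $\psi_j=\lambda-\mu_j$ with $\mu_j=(u_j+O(\gamma))n$, and $\Delta_\psi\equiv0$.

Each point outside $T$ is uniquely of the form $\iota_1x$ with $\psi_1(x)<0$, or $\iota_3x$ with $\psi_3(x)\le0$. Call the index $i\in\{1,3\}$ its *type*, and put
$$t=-\psi_i(x),\qquad r_p=k+1-x_p.$$
Let $\bar t$ and $\bar r_p$ be $1+t$ and $r_p$ rounded down to powers of two. A *cell* is a nonempty class of points outside $T$ with the same $(i,\bar t,\bar r_1,\dots,\bar r_d)$. Its *mass* is
$$\frac{\bar t}{n}\prod_p\bar r_p.$$

Since $\sum_pr_p\ge(d-u-O(\gamma))n\ge1.1n$, at least two of the $r_p$ are $\gtrsim n$. From this and by summing geometric series we obtain three facts.

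* There are $O(\log^{d+1}n)$ cells, each of mass $\gtrsim n$.
* Their total mass is $O(n^d)$.
* The cells with $\bar t\le2$ have total mass $O(n^{d-1})$.

Call a cell *usable* if the template is flat or $\bar t\ge4$.

**Lemma 8 (pairing at all scales).** Let $F$ consist of one point from each of a family of usable cells of total mass $w$. Then $T$ contains at least $c_1w$ disjoint pairs, each of which forms a solution of $x+y=z$ with a point of $F$. Here $c_1=c_1(d)>0$.

*Proof.* Let $\iota_ix\in F$, and let $j,j'$ be the other two indices. Put
$$\theta=\frac{\mu_j+t/2}{\mu_j+\mu_{j'}+t}\in\Big[\frac14,\frac34\Big].$$
Then $\psi_j(\theta(k\mathbf 1-x))=t/2$. Let $r_q$ be the largest of the $r_p$. We choose $y\in\mathbb Z^d$ in two steps.

For $p\ne q$, take $0\le y_p\le r_p-1$ with
$$|y_p-\theta(r_p-1)|\le1+\frac{r_p}{100d}.$$
There are $\gtrsim r_p$ choices. Then take $y_q$ with
$$|\psi_j(y)-t/2|\le\min(0.3t,\ r_q/100).$$
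There are $\gtrsim1+t$ choices. For $t\ge2$ this holds because $t=O(r_q)$ and the values of $\psi_j$ are spaced at most $1+\gamma$ apart. Otherwise the template is flat, $\psi_j$ takes values in $\mathbb Z+\frac13$, and $t\in\{\frac23,\frac53\}$. The value $\psi_j(y)=\frac13$ then works.

These conditions force $|y_q-\theta(r_q-1)|\le r_q/20$. Put $y'=k\mathbf 1-x-y$. Then $y,y'\in I^d$, and
$$1+y_p\asymp1+y_p'\asymp r_p\ \text{ for all }p,\qquad \psi_j(y),\psi_{j'}(y')\in[0.2t,\,0.8t].\tag{13}$$
Since $0<0.8t<\mu$, both $\iota_jy$ and $\iota_{j'}y'$ satisfy $\mu<\lambda<2\mu$ and so lie in $T$.

Join these two points by an edge. After discarding at most one loop per cell, we have $\gtrsim w$ edges in all. By (13), a vertex and its index determine the cell up to $O(1)$ choices. The cell then determines the other endpoint. So degrees are bounded, and there is a matching of size $\gtrsim w$. ∎

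**Lemma 9 (local containers).** Fix $\varepsilon>0$ and let $n$ be large. Let $U$ be the union of $T$ and a family of cells of total mass $w$. There are at most $2^{\varepsilon w}$ subsets of $U$, called containers, with two properties. Every sum-free subset of $U$ lies in a container, and every container becomes sum-free after deleting at most $\varepsilon w$ points.

*Proof.* For a cell of type $i$ in the family, let $V_i$ be the cell itself. For $j\ne i$ put
$$V_j=\{\iota_jy:\ y\in I^d,\ y_p<2\bar r_p\text{ for all }p,\ |\psi_j(y)|\le4\bar t\}.$$

Every solution of $x+y=z$ in $U$ lies in $V_1\times V_2\times V_3$ for some cell of the family, possibly after swapping the summands. Indeed, its three $\psi$-values sum to zero. Choose the entry with the least value $-t$, taking $z$ if all three vanish. This entry lies outside $T$, and the other two values lie in $[-t,2t]$. Its cell has the required property.

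Fix a cell, and let $\bar r_q$ be the largest of its $\bar r_p$. Let $\pi:\mathbb Z^d\to G$ reduce each coordinate $p\ne q$ modulo $20\bar r_p$, and coordinate $q$ modulo $20\bar t$. Then $|G|$ is comparable to the mass of the cell. In particular $|G|\gtrsim n$.

The kernel of $\pi$ contains no nonzero $x$ with $|\lambda(x)|\le10\bar t$ and $|x_p|\le6\bar r_p$ for all $p$. Hence $\pi$ is injective on each $V_j$. Moreover, for $v_j\in V_j$, the equation $\pi v_1+\pi v_2=\pi v_3$ implies $v_1+v_2=v_3$.

Map $V_1,V_2,V_3$ into $G\times\mathbb Z/20\mathbb Z$ using $\pi$ and the second coordinates $3,4,7$ respectively. For sum-free $S$, the union of the images of the sets $S\cap V_j$ is sum-free. Apply (Q2) in this group with parameter $c\varepsilon$.

Now choose one member of the resulting family for each cell. Delete from $U$ every point that has an image outside the corresponding chosen member. The sets so obtained are the containers. There are at most $2^{\varepsilon w}$ of them, and they cover all sum-free subsets of $U$.

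Finally, delete also the preimages of the exceptional elements given by (Q2). This removes at most $\varepsilon w$ points and destroys every solution. ∎

### Proof of Theorem 1

For a sum-free set $S$ and a template $\tau$, let $N(S,\tau)$ be the total mass of the cells that meet $S$, plus $n^{d-1}$ if $\tau$ is tilted. Put
$$N(S)=\min_\tau N(S,\tau).$$
If $S$ lies in no $T_m$, then $cn\le N(S)\le Cn^d$.

Choose a small constant $\zeta>0$, and then a much smaller $\varepsilon>0$. For a power of two $N$ with $n\lesssim N\lesssim n^d$, we count the sets $S$ with $N\le N(S)<2N$.

There are $2^{O(\log^{d+1}n)}$ choices for a minimising template and the cells that meet $S$. Lemma 9 then gives at most $2^{2\varepsilon N}$ choices for a container $W\supseteq S$. For each container fix a sum-free $S'\subseteq W$ with $|W\setminus S'|\le2\varepsilon N$.

If $|S'|\le M-\zeta N$, then $W$ has at most $2^{M+2\varepsilon N-\zeta N}$ subsets.

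Otherwise Theorem 3 applies to $S'$. It shows that $|S'|\le M$, and it gives a template $\tau'$, depending only on $S'$, whose set $T'$ satisfies
$$|T'\setminus W|\le|S'\triangle T'|\le K\zeta N.$$
If $\tau'$ is tilted, it also gives $n^{d-1}\le K\zeta N$.

By the definition of $N(S)$ we have $N(S,\tau')\ge N$. So, for small $\zeta$, the set $S$ meets usable cells of $\tau'$ of total mass at least $N/2$. Let $F$ consist of one point of $S$ from each of them. There are $2^{O(\log^{d+2}n)}$ possibilities for $F$.

Lemma 8 supplies $c_1N/2$ disjoint pairs in $T'$. For small $\zeta$, at least $c_1N/4$ of them lie in $W$. A sum-free set containing $F$ contains none of these pairs. So the number of choices for $S$, given $W$ and $F$, is at most
$$2^{M+2\varepsilon N}(3/4)^{c_1N/4}.$$

In total, the number of sets with $N\le N(S)<2N$ is at most
$$2^{M+4\varepsilon N+O(\log^{d+2}n)}\Big(2^{-\zeta N}+(3/4)^{c_1N/4}\Big)\le2^{M-cN}.$$
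Summing over $N$ proves the first assertion of the theorem.

It remains to count subsets of the sets $T_m$. Since
$$|T_m|=n^d\int_{m/n}^{2m/n}f+O(n^{d-1}),$$
the indices with $|m-un|>\gamma n$ contribute at most $2^{M-cn^d}$. For any two other indices $m<m'$, the set $T_m\setminus T_{m'}$ contains $\{x\in X:\ell(x)=m\}$. Hence $|T_m\cap T_{m'}|\le M-cn^{d-1}$. Bonferroni's inequalities now give
$$\mathrm{SF}(n,d)=\big(1+O(2^{-cn})\big)\sum_m2^{|T_m|}.$$

Next,
$$|T_{m+1}|-|T_m|=n^{d-1}\big(2f(2m/n)-f(m/n)\big)+O(n^{d-2}).$$
The function $2f(2x)-f(x)$ vanishes at $u$ and has negative derivative near $u$. So, in the range $C\le|m-un|\le\gamma n$, the size $|T_m|$ falls by at least one with each step away from $un$. The sum is therefore $\Theta(2^M)$.

Finally, for $d=2$ and $|m-un|\le\gamma n$,
$$|T_m|=n^2-\binom{m-1}{2}-\binom{2n-2m+2}{2}=\frac{3n(n+1)}5+\frac{1-(10m-8n-9)^2}{40}.$$
This gives the stated formula for $\mathrm{SF}(n,2)$. The least value of $|10m-8n-9|$ is $1$, $3$ or $5$, so $M=\lfloor3n(n+1)/5\rfloor$. ∎
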